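\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bsq}{\vrule height .9ex width .8ex depth -.1ex}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\begin{center}
{\large\bf Piecewise-Linear Area-Preserving Plane Maps\\
with Rational Rotation Number:\\
A Short Proof of the Lagarias--Rains Trichotomy}\\ \bigskip
(Claude. Autonomous unpublished manuscript)\\
\vspace*{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}

This paper concerns the plane maps $T_{ab}$ given by $(ax-y,x)$ for $x\ge0$
and by $(bx-y,x)$ for $x<0$. Lagarias and Rains found that three kinds of
dynamics occur when the induced map on rays has rational rotation number.
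Their proof deforms the parameters. We give a short proof in which the map
stays fixed. Between two adjacent rays of a periodic orbit, the radial factor
of the return map is a function with three affine pieces and equal end values.
Its graph decides which of the three cases holds. The theorem as originally
stated fails throughout the quadrant $a,b\ge2$. We prove it for all other
parameters and describe the dynamics in that quadrant completely.

\section{Introduction}

For real $a$ and $b$, consider the map of $\RR^2$ defined by
\begin{equation}\label{map}
T_{ab}(x,y)=(F(x)-y,\;x),\qquad
F(x)=\begin{cases} ax & \text{if } x\ge0,\\ bx & \text{if } x<0.\end{cases}
\end{equation}
Iterating it amounts to solving $x_{n+1}+x_{n-1}=F(x_n)$. It is a
homeomorphism, with inverse $(x,y)\mapsto(y,F(y)-x)$, and on each side of the
$y$-axis it acts by a matrix of determinant~$1$. It commutes with
multiplication by positive scalars, so it induces an orientation-preserving
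homeomorphism $S_{ab}$ of the circle of rays from the origin. We write
$r(S_{ab})$ for the rotation number.

These maps belong to a group studied by Herman \cite[Chap.~VIII]{He86}.
Beardon, Bullett and Rippon \cite{BBR95} investigated the members of finite
order. Lagarias and Rains \cite[Theorem~2.4]{LR05} then classified the
dynamics for rational $r(S_{ab})$, and it is their theorem that we reprove.
Later work treats the bifurcations at the edges of the mode-locking regions
\cite{GFPT19}, and the parameter curves on which one half of the $y$-axis is
eventually mapped to the other \cite{RSV21}. (For the contents of \cite{BBR95},
\cite{GFPT19} and \cite{He86} we rely on the accounts in \cite{LR05} and
\cite{RSV21}.)

The only earlier proof of the classification known to us is the original one.
It fixes $a-b$, moves $a+b$ to a value at which the positive $y$-axis is a
periodic ray, and tracks the periodic rays as the parameter moves back. This
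requires monotonicity in the parameter, an explicit family of periodic maps, a
uniqueness lemma for parameter values, the time-reversal symmetry, and a
criterion for finite order. The proof below needs none of these, and the
criterion comes out as a by-product. It rests on one observation. The sectors
cut out by a periodic orbit of rays are permuted cyclically, so one sector
meets each half of the $y$-axis at most once before it returns. The return map
therefore has at most three linear pieces, whatever the period.

Several ingredients are borrowed. Cutting the plane into sectors on which an
iterate is linear is done in \cite[\S4]{LR05}. The gap between adjacent points
of a periodic orbit is a standard fundamental domain; it is used, for example,
by Glendinning, Ma and Montaldi \cite[\S3]{GMM25} for piecewise-linear circle
maps. The relation $g'=h^{-2}$ in \S3 is the classical formula for the
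derivative of a projective map, and its angular form appears in the proof of
\cite[Theorem~3.1]{LR05}. Controlling the fixed points of $g$ by the shape of
$(g')^{-1/2}$ is familiar from the theory of the Schwarzian derivative, see
\cite[Chap.~II]{MS93}.

In \S2 we state the results. In \S3 we analyze the return map, and in \S4 we
deduce the theorems.

\paragraph{Notation.} We abbreviate $T=T_{ab}$ and $S=S_{ab}$. The origin is
excluded from all statements about orbits, and scaling means multiplication by
a positive number. An orbit \emph{escapes} if $\|T^n\bv\|\to\infty$ both as
$n\to+\infty$ and as $n\to-\infty$.

\section{Summary of Results}

The main result is the trichotomy of Lagarias and Rains.

\begin{theorem}\label{main}
Suppose that $r(S)$ is rational and that $\min(a,b)<2$. Then $S$ has a periodic
orbit, and exactly one of the following holds.

{\rm (i)} $S$ has a single periodic orbit. Up to scaling, $T$ has a single
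periodic orbit, and every other orbit of $T$ escapes.

{\rm (ii)} $S$ has exactly two periodic orbits, and $T$ has none. Over one of
the two, $\|T^n\bv\|$ tends to $\infty$ as $n\to+\infty$ and to $0$ as
$n\to-\infty$. Over the other, these limits are interchanged. All remaining
orbits of $T$ escape.

{\rm (iii)} $S$ has three or more periodic orbits, and $T$ has finite order,
so that every orbit is periodic.
\end{theorem}

The condition $\min(a,b)<2$ is absent from \cite[Theorem~2.4]{LR05}, but it is
necessary. For instance, $T_{33}$ is a hyperbolic matrix with positive
eigenvalues, so it fixes four rays and has infinite order. (The uniqueness
lemma \cite[Lemma~4.1]{LR05} behind the original proof assumes
$0<r(S)<\frac12$.) The next result shows that the condition excludes exactly
the parameters at which the original statement is false.

\begin{theorem}\label{quadrant}
Suppose that $a,b\ge2$. Then $r(S)=0$. The periodic rays are the rays through
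$(\la,1)$ with $\la+\la^{-1}=a$ and the rays through $(-\la,-1)$ with
$\la+\la^{-1}=b$. On each of them $T$ is multiplication by the corresponding
$\la$, and all other orbits escape. None of {\rm (i)--(iii)} holds.
\end{theorem}

We also recover the criterion of Beardon, Bullett and Rippon
\cite[Theorem~3.1(i)]{BBR95}, which is \cite[Theorem~2.3]{LR05}. It is not
used in proving the other two theorems.

\begin{theorem}\label{finite}
If $(0,1)$ is a periodic point of $T$, then $T$ has finite order.
\end{theorem}

We quote just one result, due to Poincar\'e \cite[\S11.1]{KH95}: \emph{an
orientation-preserving circle homeomorphism has rational rotation number if
and only if it has a periodic orbit, and then all its periodic orbits have the
same least period.}

From now on $r(S)$ is rational, $q$ is this common period, and $G=T^q$. On a
periodic ray, $G$ is multiplication by some $\la>0$. Since $G$ commutes with
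$T$, the number $\la$ is the same for all rays of one periodic orbit of $S$.
We call it the \emph{multiplier} of that orbit.

\section{Associated Return Map}

Let $\sO$ be a periodic orbit of $S$, with multiplier $\la$. Its rays divide
the plane into $q$ open sectors. In this section we assume that one of them,
$\Sigma$, has angle less than $\pi$. This is automatic when $q\ge3$.

Because $S$ preserves orientation, $T$ maps the sector that begins at a ray
$\ell\in\sO$ onto the sector that begins at $S\ell$. Hence the $q$ sectors are
\begin{equation}\label{tiles}
\Sigma,\ T\Sigma,\ \dots,\ T^{q-1}\Sigma,
\end{equation}
and $G\Sigma=\Sigma$. Choose nonzero vectors $\bu,\bw$ on the two edges of
$\Sigma$, and set $\bv_t=(1-t)\bu+t\bw$ for $0\le t\le1$. This segment meets
each ray of $\overline\Sigma$ once, so the equation
\begin{equation}\label{gh}
G\bv_t=h(t)\,\bv_{g(t)}
\end{equation}
defines continuous functions $g:[0,1]\to[0,1]$ and $h:[0,1]\to(0,\infty)$.
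Both edges belong to $\sO$, so
\begin{equation}\label{ends}
g(0)=0,\qquad g(1)=1,\qquad h(0)=h(1)=\la .
\end{equation}
Every other periodic orbit of $S$ has exactly one ray in each sector
\eqref{tiles}. Thus these orbits correspond bijectively to the fixed points
$\tau\in(0,1)$ of $g$, and their multipliers are the numbers $h(\tau)$.

\begin{lemma}\label{pieces}
There are $0<t_1<t_2<1$ such that $h$ is affine on each of $[0,t_1]$,
$[t_1,t_2]$ and $[t_2,1]$. Moreover $g'=h^{-2}$ on $[0,1]$.
\end{lemma}

\paragraph{Proof.}
Each half of the $y$-axis lies in at most one of the disjoint sectors
\eqref{tiles}. So there are at most two $t\in(0,1)$ for which one of
$\bv_t,T\bv_t,\dots,T^{q-1}\bv_t$ is on the $y$-axis. Choose $t_1<t_2$ in
$(0,1)$ so as to include these values. On each of the three intervals, none of
these $q$ points crosses the $y$-axis, so $G\bv_t=M\bv_t$ for one matrix $M$
of determinant~$1$.

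By \eqref{gh}, $h(t)$ is the sum of the coordinates of $M\bv_t$ in the basis
$\bu,\bw$, so it is affine on the interval. Also
$\det(\bv_s,\bv_t)=(t-s)\det(\bu,\bw)$. For $s,t$ in the interval, the identity
$\det(M\bv_s,M\bv_t)=\det(\bv_s,\bv_t)$ therefore reads
$$
h(s)\,h(t)\,\bigl(g(t)-g(s)\bigr)=t-s .
$$
Letting $s\to t$ gives $g'(t)=h(t)^{-2}$. The one-sided derivatives agree at
$t_1$ and $t_2$ because $h$ is continuous.~~~$\bsq$

\medskip
The periodic orbits can now be read off from the graph of $h$.

\begin{lemma}\label{count}
One of the following holds.

{\rm (A)} $S$ has exactly one periodic orbit, and its multiplier is $1$.

{\rm (B)} $S$ has exactly two periodic orbits, one with multiplier greater
than $1$ and one with multiplier less than $1$.

{\rm (C)} $G$ is the identity.
\end{lemma}

\paragraph{Proof.}
Put $\varphi(t)=g(t)-t$. Then $\varphi(0)=\varphi(1)=0$, and
$\varphi'=h^{-2}-1$ has the sign opposite to that of $h-1$.

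If $h\equiv1$, then $\varphi\equiv0$, so $G$ is the identity on
$\overline\Sigma$. As $G$ commutes with $T$, it is the identity on the closure
of every sector \eqref{tiles}, which is (C).

Otherwise $\varphi$ is nonconstant with equal end values, so $h-1$ takes both
signs. By Lemma~\ref{pieces}, the graph of $h$ is the broken line through the
four heights $\la,\ h(t_1),\ h(t_2),\ \la$.

\smallskip
\emph{Case 1}: $\la=1$. One of $h(t_1),h(t_2)$ is greater than $1$ and the
other is less than $1$. So for some $c$, the function $h-1$ has one strict
sign on $(0,c)$ and the other on $(c,1)$. Then $\varphi$ is strictly monotone
on $[0,c]$ and on $[c,1]$, and it has no zero in $(0,1)$. This is (A).

\smallskip
\emph{Case 2}: $\la>1$. One of $h(t_1),h(t_2)$ is less than $1$. Whatever the
other may be, there are $0<c<d<1$ with $h<1$ on $(c,d)$ and $h>1$ outside
$[c,d]$. So $\varphi$ strictly decreases on $[0,c]$, strictly increases on
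$[c,d]$, and strictly decreases on $[d,1]$. It is therefore negative on
$(0,c]$, positive on $[d,1)$, and has exactly one zero $\tau$ in $(c,d)$.
Since $h(\tau)<1$, this is (B).

\smallskip
\emph{Case 3}: $\la<1$. The argument of Case 2 applies with the signs of $h-1$
and $\varphi$ reversed, and again gives (B).~~~$\bsq$

\section{Rational Rotation Number}

We first deal with the orbits that do not lie on periodic rays. The following
lemma holds for all $a,b$ with $r(S)$ rational.

\begin{lemma}\label{escape}
If the ray through $\bv$ is not periodic, then the orbit of $\bv$ escapes.
\end{lemma}

\paragraph{Proof.}
Cut the circle at a periodic ray. Then $S^q$ becomes an increasing
homeomorphism of a compact interval, so the rays through $\bw_k=G^k\bv$
converge strictly monotonically as $k\to+\infty$. The plane is a finite union
of sectors on which $G$ is a matrix of determinant~$1$, and by monotone
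convergence the $\bw_k$ eventually stay in one of them. Hence
$$
|\det(\bw_k,\bw_{k+1})|=\|\bw_k\|\,\|\bw_{k+1}\|\sin\theta_k
$$
is eventually constant, where $\theta_k$ is the angle between $\bw_k$ and
$\bw_{k+1}$. Since $\theta_k>0$ and $\theta_k\to0$, the constant is positive
and $\|\bw_k\|\,\|\bw_{k+1}\|\to\infty$. One application of $T$ or $T^{-1}$
changes norms by a bounded factor. So $\|\bw_k\|\to\infty$, and then
$\|T^n\bv\|\to\infty$ as $n\to+\infty$. The same argument applies to
$T^{-1}$.~~~$\bsq$

\paragraph{Proof of Theorem \ref{main}.}
By Poincar\'e's theorem $S$ has a periodic orbit $\sO$. We claim that one of
(A), (B), (C) holds. This is Lemma~\ref{count} if some sector cut out by $\sO$
has angle less than $\pi$. Only two configurations remain.

\smallskip
\emph{Case 1}: \emph{$\sO$ is a single ray.} Here $q=1$. For $\la>0$, the
equation $T(x,y)=\la(x,y)$ says that $x=\la y$ and $F(x)=\la x+y$. Up to
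scaling, its nonzero solutions are
\begin{equation}\label{fixed}
(\la,1)\ \text{ if }\ \la+\la^{-1}=a,\qquad
(-\la,-1)\ \text{ if }\ \la+\la^{-1}=b .
\end{equation}
The equation $\la+\la^{-1}=c$ has no positive root if $c<2$, the single root
$1$ if $c=2$, and two positive roots, on opposite sides of $1$, if $c>2$.
Since $\min(a,b)<2$, only one of the two equations in \eqref{fixed} has
positive roots. Thus (A) or (B) holds.

\smallskip
\emph{Case 2}: \emph{$\sO$ is a pair of opposite rays.} Here $q=2$, and some
$\bv=(x,y)\ne0$ has $T\bv=-\alpha\bv$ and $T(-\bv)=\beta\bv$ with
$\alpha,\beta>0$. The second coordinates give $x=-\alpha y=-\beta y$, so
$x\ne0$ and $\alpha=\beta$. Then
$$
0=T\bv+T(-\bv)=\bigl((a-b)|x|,\,0\bigr),
$$
so $a=b$. Thus $T$ is a nonscalar matrix with eigenvalues $-\alpha$ and
$-\alpha^{-1}$. If $\alpha=1$, then $T$ and $G=T^2$ have a single eigenline,
on which $G$ is the identity. If $\alpha\neq1$, they have the same two
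eigenlines, on which $G$ has eigenvalues $\alpha^{2}$ and $\alpha^{-2}$. The
periodic orbits of $S$ are the pairs of halves of these lines, so (A) or (B)
holds. This proves the claim.

\smallskip
On a periodic ray with multiplier $\la$ we have
$T^{kq+j}\bv=\la^kT^j\bv$ for all integers $k$ and $0\le j<q$. Off the
periodic rays, all orbits escape by Lemma~\ref{escape}. Hence (A) gives (i)
and (B) gives (ii). Under (C), $T^q$ is the identity and every ray is
periodic, which gives (iii). The three cases exclude one another by the number
of periodic orbits of $S$.~~~$\bsq$

\paragraph{Proof of Theorem \ref{quadrant}.}
The calculation \eqref{fixed} is valid for all $a,b$. For $a,b\ge2$ it
produces fixed rays, so $r(S)=0$ and $q=1$, and it lists all periodic rays.
The other orbits escape by Lemma~\ref{escape}. If $a=b=2$, there are exactly
two periodic rays and $T$ fixes them pointwise. Otherwise there are three or
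four, and $T$ has infinite order since some orbits escape. Neither situation
is allowed by (i)--(iii).~~~$\bsq$

\paragraph{Proof of Theorem \ref{finite}.}
Let $\sO$ be the orbit of the positive $y$-axis. It is periodic with
multiplier $1$. The successive iterates $(0,1)$, $(-1,0)$, $(-b,-1)$ lie on
distinct rays, so $q\ge3$ and \S3 applies. The positive $y$-axis lies in none
of the open sectors \eqref{tiles}, so the proof of Lemma~\ref{pieces} shows
that $h$ has at most two affine pieces. As $h(0)=h(1)=1$, the function $h-1$
cannot take both signs. By the proof of Lemma~\ref{count}, $h\equiv1$ and
$T^q$ is the identity.~~~$\bsq$

\begin{thebibliography}{9}

\bibitem{BBR95}
A. F. Beardon, S. R. Bullett and P. J. Rippon,
Periodic orbits of difference equations,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 125} (1995), 657--674.

\bibitem{GFPT19}
L. B. Garcia-Morato, E. Freire, E. Ponce and F. Torres,
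Bifurcation patterns in homogeneous area-preserving piecewise-linear maps,
\emph{Qual. Theory Dyn. Syst.} {\bf 18} (2019).

\bibitem{GMM25}
P. Glendinning, S. Ma and J. Montaldi,
Piecewise linear circle maps and conjugation to rigid rational rotations,
arXiv:2505.13689.

\bibitem{He86}
M. R. Herman,
\emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau,
Vol.~2}, Ast\'erisque {\bf 144} (1986).

\bibitem{KH95}
A. Katok and B. Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, 1995.

\bibitem{LR05}
J. C. Lagarias and E. Rains,
Dynamics of a family of piecewise-linear area-preserving plane maps I.
Rational rotation numbers,
\emph{J. Difference Equ. Appl.} {\bf 11} (2005), 1089--1108.
Statements are cited from arXiv:math/0301294, version dated August 2, 2006.

\bibitem{MS93}
W. de Melo and S. van Strien,
\emph{One-Dimensional Dynamics}, Springer, 1993.

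\bibitem{RSV21}
J. A. G. Roberts, A. Saito and F. Vivaldi,
Critical curves of a piecewise linear map,
arXiv:2104.07197.

\end{thebibliography}

\end{document}
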